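\documentclass[aps,prb,twocolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\La}{\Lambda}
\newcommand{\omg}{\omega}
\newcommand{\nn}{\nonumber}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Braid Representations and Logical Gates of Parafermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The exchange of two $\ZZ_d$ parafermions is described by a unitary function of their parity operator that solves the Yang-Baxter equation. The familiar solutions are Gaussian, and for odd $d$ they generate the Clifford group up to Pauli operators. We determine for which $d$ other solutions exist, and which gates the Gaussian ones provide. We show that every solution is Gaussian if and only if $d$ is square-free or the square of an odd prime. Every solution without vanishing coefficients is Gaussian if and only if $d$ is not divisible by four. For Gaussian solutions and qudits encoded in four parafermions each, we find the exact group of logical gates, for every $d$ and any number of qudits. If $d$ is even, this group never contains the controlled-$X$ gate, which confirms a conjecture of Hutter and Loss.
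\end{abstract}

\maketitle

\section{Introduction}

A topological quantum computer processes information by exchanging non-Abelian quasiparticles \cite{kitaev}. Its protected gates are fixed by a representation of the braid group. Among the candidate quasiparticles are $\ZZ_d$ parafermions, which reduce to Majorana modes for $d=2$ and admit entangling braids for $d>2$ \cite{clarke,lindner}.

Hutter and Loss \cite{HL} asked what the parafermion algebra alone implies about these gates. They gave $2d$ representations with Gaussian coefficients, of a type also known from link invariants and spin models \cite{GJ,BB}. For odd $d$, they showed that these realize every Clifford transformation of the logical Pauli operators, up to the phases of those operators. They suspected that this fails for even $d$. They classified the representations only for $d\le4$, and found a continuum at $d=4$.

Later work on the classification has treated small $d$ by computer. Gustafson \emph{et al.}\ \cite{GKRZ} considered $d=3$ and $5$. Galindo and Rowell \cite{GR} report that the unitary solutions without vanishing coefficients are Gaussian for $d\in\{2,3,5,6,7,9,10,11\}$, and construct continuous families for $d=8$. Regarding gates, the limitations of $d=2$ are well understood \cite{bravyi,AGW}, and for one qutrit the availability of Pauli gates is known to depend on the charge sector \cite{wang}. The symplectic action of the whole braid group, without reference to an encoding, was determined by A'Campo \cite{acampo}.

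Here we decide for every $d$ whether the Gaussian solutions are the only ones. Among solutions without vanishing coefficients, this is so exactly if $4\nmid d$ (Theorem~\ref{thm:flat}). Among all solutions, it is so exactly if $d$ is square-free or the square of an odd prime (Theorem~\ref{thm:all}). In particular, the list of Ref.~\onlinecite{HL} contains every non-constant solution for every prime $d$. We then determine the logical gate group of the Gaussian solutions for all $d$ (Theorem~\ref{thm:gates}).

Sec.~\ref{sec:para} fixes the notation, and Sec.~\ref{sec:rep} classifies the representations. Sec.~\ref{sec:braid} describes how the Gaussian braiding operators act. Logical qudits are treated in Sec.~\ref{sec:log} and entangling gates in Sec.~\ref{sec:ent}. We discuss the consequences in Sec.~\ref{sec:disc}.

\section{Parafermion and parity operators}\label{sec:para}

Let $\omg$ be any primitive $d$-th root of unity. Put $\bar d=d$ for odd $d$ and $\bar d=2d$ for even $d$, and let $\zeta$ be a square root of $\omg$ of order $\bar d$. The usual choice is $\omg=e^{2\pi i/d}$, $\zeta=-e^{\pi i/d}$.

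Parafermions are unitaries with $\gamma_i^d=1$ and $\gamma_i\gamma_j=\omg\gamma_j\gamma_i$ for $i<j$. The parity operators $\La_i=\zeta\gamma_i\gamma_{i+1}^\dagger$ obey
\begin{align}\label{eq:parity}
 \La_i^d=1\,,\qquad \La_i\La_{i+1}=\omg\La_{i+1}\La_i\,,
\end{align}
and commute otherwise. As in Ref.~\onlinecite{HL}, the exchange of $i$ and $i+1$ is represented by
\begin{align}
 U_i=U(\La_i)\,,\qquad U(x)=\sum_{j\in\ZZ_d}u_jx^j\,.
\end{align}
Polynomials in $x$ are taken modulo $x^d-1$, and $f(k)=U(\omg^k)$ denotes the eigenvalues of $U_i$.

Two adjacent parity operators generate a copy of the $d\times d$ matrices, in which they are the Pauli matrices $Z$ and $X$ with $ZX=\omg XZ$. Put $A=U(Z)$ and $B=U(X)$. We call $U$ a \emph{solution} if $|f(k)|=1$ for all $k$ and
\begin{align}\label{eq:YB}
 ABA=BAB\,.
\end{align}
A solution is \emph{flat} if no $u_j$ vanishes. It is \emph{Gaussian} if
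\begin{align}\label{eq:gauss}
 f(k)\propto\zeta^{-a(k+\rho)^2}\,,
\end{align}
where $\rho\in\ZZ_d$, and $a$ is congruent to $0$, $1$ or $-1$ modulo each maximal prime power dividing $\bar d$.

For $a=\pm1$ these are the solutions of Ref.~\onlinecite{HL} and their Galois conjugates, with $\rho$ equal to the parameter $r$ used there. By the Chinese remainder theorem, every other function in Eq.~(\ref{eq:gauss}) is a tensor product of such solutions and constants, and hence a solution.

\section{Braid group representations}\label{sec:rep}

\subsection{The Yang-Baxter equation}\label{sec:YB}

Let $U$ be a solution, and let $\alpha$ and $\beta$ denote conjugation by $A$ and $B$. We define
\begin{align}
 G_h(x)&=\frac{U(\omg^hx)}{U(x)}=\sum_jM_{hj}x^j\,,\nn\\
 M_{hj}&=\sum_iu_i\bar u_{i-j}\omg^{hi}\,.\label{eq:M}
\end{align}
Then $M_{0j}=\delta_{j0}$, and $\sum_j|M_{hj}|^2=1$ by Parseval's identity. Moreover,
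\begin{align}\label{eq:action}
 \alpha(X^h)=X^hG_h(Z)\,,\quad \beta^{\mp1}(Z^h)=G_h(X)^{\pm1}Z^h\,.
\end{align}
So $A$ is a Clifford gate exactly if $G_1$ is a monomial.

We use Eq.~(\ref{eq:YB}) in two ways. First, it says that $\beta\alpha(B)=A$. As $X^h$ commutes with $B$, the operator
\begin{align}\label{eq:fixed}
 Y_h=\beta\alpha(X^h)=X^hG_h(\beta Z)
\end{align}
is fixed by $\alpha$. Second, it says that $\beta^{-1}(A)=\alpha(B)$. Thus $\beta^{-1}(V(Z))=\alpha(V(X))$ for every $V=\sum_jv_jx^j$ in the algebra generated by $U$. The coefficient of $X^jZ^h$ gives
\begin{align}\label{eq:balance}
 v_hM_{hj}=v_jM_{jh}\,.
\end{align}

If $U$ is flat, the case $V=U$, $j=0$ yields
\begin{align}\label{eq:flat}
 M_{h0}=\frac1d\sum_kf(k+h)\overline{f(k)}=\delta_{h0}\,.
\end{align}
By Eq.~(\ref{eq:M}), this is equivalent to $|u_j|^2=1/d$ for all $j$.

Suppose that $U$ is flat and $G_h\propto x^{-bh}$ for a divisor $h$ of $d$. Then $G_{jh}\propto x^{-bjh}$, so Eq.~(\ref{eq:flat}) shows that $b$ is a unit modulo $d/h$. Also, $Y_h\propto X^{(1-b^2)h}Z^{-bh}$, and $\alpha$ multiplies this by $Z^{-b(1-b^2)h}$ up to a phase. Hence
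\begin{align}\label{eq:bsquare}
 b^2\equiv1\pmod{d/h}\,.
\end{align}
For $h=1$, the function $f(k)\zeta^{bk^2}$ is proportional to a character of $\ZZ_d$. If $4\nmid d$, Eq.~(\ref{eq:bsquare}) forces $b\equiv\pm1$ modulo each maximal prime power dividing $\bar d$. For such $d$, a flat solution is therefore Gaussian as soon as $G_1$ is a monomial.

\subsection{Flat solutions}\label{sec:flat}

Let $4\nmid d$ and let $U$ be flat. We prove by induction on $d$ that $G_1$ is a monomial. The case $d=1$ is trivial.

We first attach a partition of $\ZZ_d$ to $U$. This is a variant of the Nomura algebra of a spin model \cite{JMN,CGM}. The matrix $P_{hj}=|M_{hj}|^2$ is stochastic, and it is symmetric by Eq.~(\ref{eq:balance}). Join $h$ and $j$ if $P_{hj}\neq0$, and call the connected components \emph{classes}. One class is $\{0\}$. The space $\NN=\ker(P-1)$ consists of the functions that are constant on classes. By Eq.~(\ref{eq:balance}), it contains every ratio $v_h/u_h$. The choice $V=U^{-1}$, for which $v_h=\bar u_{-h}$, gives
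\begin{align}\label{eq:uu}
 M_{hj}\neq0\quad\Rightarrow\quad u_hu_{-h}=u_ju_{-j}\,.
\end{align}

Let $F_{jk}=\omg^{jk}$. The expression
\begin{align}
 (PF)_{hk}=\frac1d\sum_i\frac{f(i+h+k)f(i)}{f(i+h)f(i+k)}
\end{align}
is symmetric in $h$ and $k$, so $PF=FP$ and $F\NN=\NN$. Since $\NN$ is closed under pointwise products, it is closed under convolution. It is also closed under $h\mapsto-h$, which is $F^2/d$. These properties say that $\NN$ is a Schur ring over $\ZZ_d$.

Call a subgroup \emph{closed} if it is a union of classes. Schur's theorem \cite{wielandt} states that a Schur ring with more than two classes over a cyclic group of composite order has a closed subgroup other than $0$ and the whole group. So at least one of the following holds:
\begin{enumerate}
\item[(i)] There are exactly two classes.
\item[(ii)] $d$ is prime and there are more than two classes.
\item[(iii)] There is a closed subgroup $L\neq0,\ZZ_d$.
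\end{enumerate}
In case (i), the algebra generated by $U$ has dimension at most two, because $v_h/u_h$ lies in $\NN$. Then $f$ takes at most two values, and Appendix~\ref{app:two} shows that $G_1$ is a monomial. The next two subsections treat the other cases.

\subsection{Prime values of $d$}\label{sec:prime}

In case (ii), $d=p$ is an odd prime. The space $\NN$ has a rational basis, so it is invariant under the Galois conjugates $(\omg^{tjk})_{j,k}$ of $F$, and hence under the dilations $h\mapsto th$, $t\neq0$. The nonzero classes thus have equal size. It follows that $G=G_1$ has at most $(p-1)/2$ terms, and so does $G^{-1}=\sum_j\bar M_{1j}x^{-j}$.

Extend the $p$-adic valuation to $\CC$. Let $\OO$ be the valuation ring, $\mm$ its maximal ideal, and $\FF=\OO/\mm$. The field $\FF$ has characteristic $p$, and $\omg\equiv1$ modulo $\mm$. We use an observation from Frenkel's proof of Chebotar\"ev's theorem \cite{frenkel}: a nonzero polynomial $\sum_{j<p}c_jx^j$ over $\FF$ with $\nu$ terms vanishes at $1$ to order less than $\nu$. Otherwise its coefficients would solve the nonsingular Vandermonde system $\sum_jc_jj^i=0$, $0\le i<\nu$.

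Rescale $G$ and $G^{-1}$ to polynomials $G'$ and $G''$ over $\OO$ with nonzero reductions. Each reduction vanishes at $1$ to order at most $(p-3)/2$, so their product is nonzero in $\FF[x]/(x-1)^p$. The constant $G'G''$ is therefore a unit of $\OO$, and so is every $G'(\omg^k)$. Since $\prod_kG(\omg^k)=1$, the scale factors are units as well. Thus $G$ and $G^{-1}$ have coefficients in $\OO$.

By Eq.~(\ref{eq:action}), $\alpha$ and $\beta$ now preserve the $\OO$-span of the operators $X^jZ^h$. Modulo $\mm$, this span is the commutative ring $\FF[x,z]/((x-1)^p,(z-1)^p)$. Let $g$ be the reduction of $G$. We have $g(1)^p=1$, so $g=1+l(x-1)+\dots$ for some $l\in\FF$. Also, $g\neq1$ because $M_{10}=0$. The identity $\alpha(Y_1)=Y_1$ reduces to
\begin{align}
 g(z)\,g\!\left(\frac{z}{g(xg(z))}\right)=g\!\left(\frac z{g(x)}\right).
\end{align}
At $x=1$ it gives $g\big(z/g(g(z))\big)=1$. If $l^2\neq1$, the substitution $z\mapsto z/g(g(z))=1+(1-l^2)(z-1)+\dots$ is invertible, which would force $g=1$. So $l=\pm1$. Replacing $U$ by the solution $U^{-1}$ if necessary, we take $l=-1$.

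Put $\eta(x)=xG(x)$. Then $Y_1=\omg Z^{-1}\eta(X)\eta(\beta Z)$, and therefore
\begin{align}\label{eq:eta}
 \eta(\alpha X)\,\eta(\alpha\beta Z)=\eta(X)\,\eta(\beta Z)\,.
\end{align}
Suppose that $\eta$ reduces to $1+c(x-1)^\nu+\dots$ with $c\neq0$. Necessarily $2\le\nu<p$. In the variables $s=x-1$ and $t=z-1$, the reductions of $\alpha X$, $\alpha\beta Z$ and $\beta Z$ have linear parts $s-t$, $s$ and $s+t$. The terms of degree $\nu$ in Eq.~(\ref{eq:eta}) give $(s-t)^\nu=(s+t)^\nu$. Then $2\nu=0$ in $\FF$, which is false. So $\eta$ reduces to $1$, and these three operators reduce to $x/z$, $x$ and $xz$.

Finally, suppose that $\eta$ is not constant. Write $\eta\propto1+\epsilon\theta$, where $0\neq\epsilon\in\mm$, and $\theta\in\OO[x]$ has no constant term and a nonzero reduction $\tilde\theta$. Insert this into Eq.~(\ref{eq:eta}), subtract $1$, divide by $\epsilon$, and reduce. The result is $\tilde\theta(x/z)=\tilde\theta(xz)$. Since $z^j\neq z^{-j}$ for $0<j<p$, this forces $\tilde\theta=0$, a contradiction. Hence $G$ is a monomial.

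\subsection{Composite values of $d$}\label{sec:composite}

In case (iii), the subgroup $L^\perp=\{k:kL=0\}$ is closed because $F\NN=\NN$. So is $L\cap L^\perp$. For $h\in L$, all exponents in $G_h$ lie in $L$, so $f(k+h)/f(k)$ depends only on $k$ modulo $L^\perp$.

Assume first that $L\cap L^\perp=0$. Then $\ZZ_d=L\oplus L^\perp$, with summands of coprime order, and $f(h+k)f(0)=f(h)f(k)$ for $h\in L$, $k\in L^\perp$. The Chinese remainder theorem gives $A=A_1\otimes A_2$ and $B=B_1\otimes B_2$, where $A_i$ and $B_i$ are the same polynomial in the Pauli matrices of the $i$-th factor. No coefficient of this polynomial vanishes. Eq.~(\ref{eq:YB}) implies $A_iB_iA_i=\lambda_iB_iA_iB_i$ for scalars $\lambda_i$, so $A_i$ is conjugate to $\lambda_iB_i$. As $\operatorname{tr}A_i=\operatorname{tr}B_i\neq0$, we have $\lambda_i=1$. Both factors are thus flat solutions, and $G_1$ is a monomial by induction.

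Otherwise we replace $L$ by $L\cap L^\perp$. Then
\begin{align}
 d=n^2m\,,\qquad L=nm\ZZ_d\,,\qquad L^\perp=n\ZZ_d\,,
\end{align}
with $n>1$ odd. We show in turn that $G_{nm}$, $G_n$ and $G_1$ are monomials.

\emph{Step 1: $G_{nm}$.}
Let $\xi=\omg^{nm}$. The ratio $f(k+nm)/f(k)$ depends only on $k$ modulo $n$, and its $n$-th power is $1$ by telescoping. Write it as $\xi^{\pi(k)}$ with $\pi:\ZZ_n\to\ZZ_n$. Eq.~(\ref{eq:flat}) gives $\sum_k\xi^{j\pi(k)}=0$ for all nonzero $j\in\ZZ_n$, so $\pi$ is a permutation. Translating the argument of $f$ preserves Eq.~(\ref{eq:YB}) and all $|M_{hj}|$, so we may assume $\pi(0)=0$.

The operators $X^{nm}=\xi^s$ and $Z^{nm}=\xi^t$ commute, and generate the algebra of all functions of $(s,t)\in\ZZ_n^2$. On these functions, $\alpha$ substitutes $s+\pi(t)$ for $s$, and $\beta$ substitutes $t-\pi(s)$ for $t$. Since $\alpha$ fixes $Y_{nm}$, the function $s+\pi(t-\pi(s))$ is independent of $s$ whenever $\pi(t)$ is a unit. Choose $t_\pm$ with $\pi(t_\pm)=\pm1$. Subtracting these two cases gives $\pi(t_++w)-\pi(t_-+w)=2$ for all $w$. As $2$ generates $\ZZ_n$, the map $\pi$ is linear. The independence of $s$ then gives
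\begin{align}
 \pi(t)=lt\,,\qquad l^2\equiv1\pmod n\,.
\end{align}

The following consequence will be used repeatedly.
\begin{quote}
$(*)$ Let $\Psi$ and $\chi$ map $\ZZ_n$ to an Abelian group. If $\Psi(s)\chi(t-ls)$ is invariant under $s\mapsto s+lt$, then $\chi/\chi(0)$ is a homomorphism.
\end{quote}
Indeed, invariance means $\Psi(s)\chi(t-ls)=\Psi(s+lt)\chi(-ls)$. The case $s=0$ shows that $\Psi(s)/\chi(ls)$ is constant. With $w=ls$ we obtain $\chi(t+w)/\chi(t-w)=\chi(w)/\chi(-w)$. This is independent of $t$, and $2w$ runs through $\ZZ_n$, which proves $(*)$.

\emph{Step 2: the form of $G_n$.}
Since $\pi(0)=0$, the function $j\mapsto f(nj)$ has period $m$. Let $U^0=\sum_{h\in\ZZ_m}u^0_hx^h$ take the value $f(nj)$ at $\omg^{n^2j}$. On the subspace $s=t=0$, the operators $Z^n$ and $X^n$ are Pauli matrices of order $m$, and $A$ and $B$ act as $U^0(Z^n)$ and $U^0(X^n)$. So $U^0$ is a solution for $m$.

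In the sum $u_{nh}=d^{-1}\sum_kf(k)\omg^{-nhk}$, every coset of $L$ with $\pi(k)\neq0$ contributes zero. This leaves $u_{nh}=u^0_h/n$. Hence $U^0$ is flat, and Gaussian by induction, with a parameter $a$ prime to $m$. Completing the square gives $u_{nh}u_{-nh}\propto\omg^{n^2ah^2}$. Because $L^\perp$ is closed, Eq.~(\ref{eq:uu}) now shows that $G_n$ contains only powers $x^{nj}$ with $j^2\equiv1\pmod m$.

Fix $t$, and consider the unimodular function $i\mapsto G_n(\omg^{t+ni})$ on $\ZZ_m$. Its frequencies are $\pm1$ modulo each maximal prime power $q$ dividing $m$. Up to a sign character for $q=2$, it is therefore a Laurent polynomial with exponents $\pm1$ in independent variables $y_q$, which run over the $q$-th roots of unity for odd $q$. Its product with its conjugate has exponents $0,\pm2$, which are distinct modulo $q$. That product thus equals $1$ as a Laurent polynomial. Invertible Laurent polynomials are monomials, so only one frequency occurs. We conclude that
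\begin{align}\label{eq:Gn}
 G_n(Z)=\kappa(t)Z^{-nb(t)}\,,\quad b(t)^2\equiv1\pmod m\,,
\end{align}
for some phases $\kappa(t)$ and integers $b(t)$.

Both $X^n$ and $Z^n$ commute with all functions of $s$ and $t$. Eqs.~(\ref{eq:action}), (\ref{eq:fixed}) and (\ref{eq:Gn}) therefore give
\begin{align}
 Z^nY_nZ^{-n}Y_n^{-1}=\omg^{n^2[1-b(s)b(t-ls)]}\,.
\end{align}
This operator is fixed by $\alpha$. By $(*)$, $b/b(0)$ is a homomorphism from $\ZZ_n$ to the square roots of $1$ in $\ZZ_m$. It is trivial because $n$ is odd, so we may take $b$ constant.

\emph{Step 3: $G_n$ and $G_1$.}
Suppose that, for some $h$,
\begin{align}\label{eq:almost}
 G_h(Z)=Z^{-bh}\kappa(t)\,,\qquad(1-b^2)h\in L\,.
\end{align}
Conjugation by $Z$ preserves the functions of $s$, and $X^{(1-b^2)h}$ is such a function. Hence
\begin{align}
 Y_h&=X^h\big[\kappa(s)^{-1}X^{bh}Z^h\big]^{-b}\kappa(t-ls)\nn\\
 &=Z^{-bh}\Psi(s)\kappa(t-ls)
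\end{align}
for a unimodular $\Psi$. By $(*)$, $\kappa$ is proportional to a character of $\ZZ_n$, so $G_h$ is a monomial.

Step 2 established Eq.~(\ref{eq:almost}) for $h=n$. Thus $G_n\propto x^{-bn}$ for a new integer $b$, and $1-b^2\in L$ by Eq.~(\ref{eq:bsquare}). Now
\begin{align}
 \frac{G_1(\omg^nx)}{G_1(x)}=\frac{G_n(\omg x)}{G_n(x)}=\omg^{-bn}\,,
\end{align}
so $x^bG_1(x)$ is a polynomial in $x^{nm}$. This is Eq.~(\ref{eq:almost}) for $h=1$. Hence $G_1$ is a monomial, and the induction is complete.

The condition $4\nmid d$ cannot be dropped, as was known for $d=4$ and $8$ \cite{HL,GR}. For any $d$ divisible by four and any real $\phi$, let
\begin{align}\label{eq:family}
 f(k)=\zeta^{-k^2}\exp[i\phi(-1)^k]\,.
\end{align}
The involutions $Z'=Z^{d/2}$ and $X'=X^{d/2}$ commute. At $\phi=0$ we have $\alpha(X')=\beta(Z')=(-1)^{d/4}X'Z'$. Moving the exponentials to the left shows that $\phi$ multiplies both sides of Eq.~(\ref{eq:YB}) by $\exp[i\phi(X'+Z'+(-1)^{d/4}X'Z')]$. So Eq.~(\ref{eq:family}) is a solution. In Eq.~(\ref{eq:flat}), $\phi$ drops out for even $h$. For odd $h$, the summand is $\omg^{-hk}$ times a function of period two, and the sum vanishes. The solution is thus flat. Only finitely many Clifford gates exist up to a phase, so we have proved the following.

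\begin{theorem}\label{thm:flat}
If $4\nmid d$, every flat solution is Gaussian. If $4\mid d$, there is a continuum of flat solutions that are not Clifford gates.
\end{theorem}

\subsection{Solutions with vanishing coefficients}\label{sec:vanishing}

Now let $U$ be any solution. Put $\mu_j=|u_j|^2$ and let $K$ be the support of $\mu$. Let $\Omega\supseteq K$ be the set of $h$ such that $v_h\neq0$ for some $V$ in the algebra generated by $U$. This algebra is spanned by projections with coefficients $v_h=d^{-1}\sum_{k\in D}\omg^{-hk}$, where $D$ is a level set of $f$. By Galois conjugation, $\Omega$ is invariant under multiplication by units of $\ZZ_d$. Eq.~(\ref{eq:balance}) with $j=0$ gives
\begin{align}\label{eq:system}
 M_{h0}=\sum_{j\in\Omega}\omg^{hj}\mu_j=\delta_{h0}\qquad(h\in\Omega)\,.
\end{align}

Let $d$ be square-free. Appendix~\ref{app:minor} shows that a principal submatrix of $F$ is invertible if its index set is invariant under units. So Eq.~(\ref{eq:system}) determines $\mu$. For a unit $t$, the function $j\mapsto\mu_{tj}$ solves the same system. Hence $K$ is invariant under units, too.

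For $h\in K$ and $j\notin K$, Eq.~(\ref{eq:balance}) gives $M_{hj}=0$. By Eq.~(\ref{eq:M}), the vector $(u_i\bar u_{i-j})_{i\in K}$ is then annihilated by the principal submatrix on $K$, and must vanish. Thus $K-K\subseteq K$, so $K$ is a subgroup. It is generated by an idempotent $\varepsilon\in\ZZ_d$. Viewed as a polynomial in $x^\varepsilon$, $U$ is a flat solution for $|K|$, with root of unity $\omg^\varepsilon$. By Theorem~\ref{thm:flat} it has the form of Eq.~(\ref{eq:gauss}), with $a\equiv0$ at the primes not dividing $|K|$.

Next let $d=p^2$ for an odd prime $p$, and $L=p\ZZ_d$. If $\Omega\subseteq L$, then $A$ and $B$ commute, so $A=B$ and $U$ is constant. If $\Omega=\ZZ_d$, then $U$ is flat by Eq.~(\ref{eq:system}), and hence Gaussian.

The remaining possibility is that $\Omega$ consists of $0$ and the units. Eq.~(\ref{eq:balance}) then gives $M_{hj}=0$ for $h\notin L$, $j\in L$. The case $j=0$ shows that $\mu$ is $L$-periodic. For $j\in L$, Parseval's identity yields
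\begin{align}
 \sum_{h\in L}|M_{hj}|^2=d\sum_i\mu_i\mu_{i-j}=d\sum_i\mu_i^2\,.
\end{align}
The rows of $M$ have norm one, so summing over $j\in L$ gives $d\sum_i\mu_i^2\le1$. Since $\sum_i\mu_i=1$, $\mu$ must be uniform. This contradicts $K\subseteq\Omega$.

Any other $d$ is divisible by four or has the form $n^2m$ with $n\ge3$, $m\ge2$. In the latter case, let $\La_i'$ have eigenvalue $\omg^{n^2\lfloor k/n\rfloor}$ where $\La_i=\omg^k$. It equals $\La_i^n$ times a polynomial in $\La_i^{nm}$, and $\La_i^{nm}$ commutes with every $\La_j^n$. The $\La'_i$ therefore obey Eq.~(\ref{eq:parity}) with $m$ and $\omg^{n^2}$ in place of $d$ and $\omg$. If $\zeta_m$ is the corresponding square root of $\omg^{n^2}$, then
\begin{align}\label{eq:steps}
 f(k)=\zeta_m^{-\lfloor k/n\rfloor^2}
\end{align}
is a solution. It is not constant, but $f(0)=f(1)=f(2)$, so $G_1$ is not a monomial. We arrive at the following result.

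\begin{theorem}\label{thm:all}
If $d$ is square-free or the square of an odd prime, every solution is Gaussian. For every other $d$, some solution is not a Clifford gate.
\end{theorem}

\section{Braiding operators}\label{sec:braid}

From now on $d\ge2$ is arbitrary and $U$ is Gaussian. If $\gcd(a,d)>1$, braiding acts only on a tensor factor that describes parafermions of order $d/\gcd(a,d)$. We therefore assume $\gcd(a,d)=1$, so that $a^2\equiv1$ modulo $\bar d$. The operators $U_i$ for the parameters $a$ and $1$ are then $a$-th powers of each other, up to phases, and generate the same group. It suffices to treat $a=1$.

Consider $4N$ parafermions. Give $\ZZ^{4N-1}$ the basis $e_i$ and the antisymmetric form with $\langle e_i,e_{i+1}\rangle=1$ and $\langle e_i,e_j\rangle=0$ for $|i-j|\neq1$. With the phase convention of Ref.~\onlinecite{appleby}, define
\begin{align}
 W(v)=\zeta^{-\sum_iv_iv_{i+1}}\prod_i(\omg^\rho\La_i)^{v_i}\,,
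\end{align}
where $i$ increases from left to right. These operators satisfy
\begin{align}\label{eq:weyl}
 W(v)W(w)&=\zeta^{\langle v,w\rangle}W(v+w)\,,\nn\\
 W(v+dw)&=\zeta^{d\langle v,w\rangle}W(v)\,.
\end{align}
The operator $W(v)$ multiplies the eigenvalue of $\La_i$ by $\omg^j$, where $j=\langle e_i,v\rangle$. So $U_iW(v)U_i^\dagger=\zeta^{-j^2}W(v)W(-je_i)$, that is,
\begin{align}\label{eq:T}
 U_iW(v)U_i^\dagger=W(T_iv)\,,\quad T_iv=v-\langle e_i,v\rangle e_i\,.
\end{align}
The $T_i$ generate the integral representation studied in Ref.~\onlinecite{acampo}. Eq.~(\ref{eq:T}) holds without additional phases, which will let us track Pauli gates exactly.

\section{Logical qudits}\label{sec:log}

Following Ref.~\onlinecite{HL}, we store qudit $j$ in the quadruplet $Q_j=\{4j-3,\dots,4j\}$. The computational subspace is defined by $\La_{4j-3}\La_{4j-1}=1$ for all $j$, and the logical Pauli operators are $Z_j=\La_{4j-3}$ and $X_j=\La_{4j-2}$. Let $\GG$ be the group of gates, modulo global phases, performed by all braids that preserve this subspace.

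The vectors
\begin{align}
 z_j=e_{4j-3}\,,\quad x_j=e_{4j-2}\,,\quad s_j=e_{4j-3}+e_{4j-1}\,,
\end{align}
together with $e_4,\dots,e_{4N-4}$, form a basis of $\ZZ^{4N-1}$. On the computational subspace, $W(s_j)=\omg^{2\rho}$. We have $\langle s_j,v\rangle=v_{4j}-v_{4j-4}$, with $v_0=v_{4N}=0$. Hence $W(v)$ preserves the subspace exactly if $v$ lies in the span of the $z_j$, $x_j$ and $s_j$ modulo $d$. It acts there as a scalar exactly if $v$ lies in the span of the $s_j$ modulo $d$.

Let a braid preserve the subspace and act on $\ZZ^{4N-1}$ by $T$. By Eq.~(\ref{eq:T}), it performs a Clifford gate. Its symplectic matrix $S\in\Sp(2N,\ZZ_d)$ is given by the vectors $Tz_j$ and $Tx_j$, taken modulo $d$ and modulo the $s_i$. Recall that the Clifford group modulo phases maps onto $\Sp(2N,\ZZ_d)$, with the $d^{2N}$ Pauli gates as its kernel \cite{hostens}.

If $S=1$, then $Tz_j=z_j+\sum_in_is_i+dw$ for integers $n_i$ and an integer vector $w$, and likewise for $x_j$. By Eq.~(\ref{eq:weyl}), the gate multiplies each $Z_j$ and $X_j$ by a phase in the group generated by $\omg^{2\rho}$ and $\zeta^d$. That group is generated by $\omg^\tau$, where
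\begin{align}\label{eq:tau}
 \tau=\begin{cases}\gcd(\rho,d)&d\text{ odd}\,,\\ \gcd(2\rho,d/2)&d\text{ even}\,.\end{cases}
\end{align}
So every Pauli gate in $\GG$ is a product of the $X_j^\tau$ and $Z_j^\tau$.

Conversely, $U_{4j-3}$, $U_{4j-2}$ and $U_{4j-1}$ preserve the subspace. The first two act by $x_j\mapsto x_j-z_j$ and $z_j\mapsto z_j+x_j$, and these maps generate $\SL(2,\ZZ)$. On the subspace,
\begin{align}
 U_{4j-3}U_{4j-1}^\dagger=Z_j^{-2\rho}\,,
\end{align}
and $U_{4j-3}^d\propto Z_j^{d/2}$ for even $d$. Thus $\GG$ contains $Z_j^\tau$ and, by conjugation, $X_j^\tau$.

\section{Entangling gates}\label{sec:ent}

Call a symplectic matrix \emph{local modulo two} if its reduction modulo two permutes the $N$ planes spanned by the pairs $z_j,x_j$. These reductions form the group $\SL(2,\ZZ_2)\wr S_N$, of order $6^NN!$.

Let $d$ be even. Modulo two, we identify $e_i$ with the set $\{i,i+1\}$ and addition with the symmetric difference. Then $T_i$ is the transposition of $i$ and $i+1$, and $s_j$ is $Q_j$. If a braid preserves the computational subspace, then $W(Ts_j)$ is a scalar on it. Since $d$ is even, $Ts_j$ lies in the span of the $s_i$ modulo two. The permutation of the braid thus maps $Q_j$ onto a union of quadruplets, and hence onto one quadruplet. It maps the subsets $z_j$ and $x_j$ of $Q_j$ into that quadruplet. Therefore $S$ is local modulo two. This extends the absence of entangling braids at $d=2$ \cite{bravyi} to a constraint for all even $d$.

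To see that there is no further constraint, we use two braids on neighboring qudits, say $1$ and $2$. Let $c=e_3+e_5=s_1-z_1+z_2$ and $R=T_3T_4T_5$. The map $R$ cyclically permutes $e_3$, $e_4$, $e_5$ and $c-e_4$, whose sum is $2c$. Also, $Re_2=e_2+e_3$ and $Re_6=e_6-(c-e_4)$. Hence $R^4$ acts by
\begin{align}
 x_1\mapsto x_1+2c\,,\qquad x_2\mapsto x_2-2c\,,
\end{align}
and fixes all other $e_i$. It fixes every $s_j$, so $(U_3U_4U_5)^4$ preserves the computational subspace. Combined with $U_1^{-2}U_5^{-2}$, it has the symplectic matrix
\begin{align}\label{eq:CZ}
 x_1\mapsto x_1+2z_2\,,\qquad x_2\mapsto x_2+2z_1\,.
\end{align}
This is the matrix of the squared controlled-$Z$ gate, which also appears in Ref.~\onlinecite{HL}.

The second braid exchanges the two quadruplets. Let $R_i=T_iT_{i+1}T_{i+2}T_{i+3}$ and $R_i'=T_{i+3}T_{i+2}T_{i+1}T_i$. For $i\le j\le i+2$, we have $R_ie_j=e_{j+1}$ and $R'_ie_{j+1}=-e_j$. Distant generators commute, so
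\begin{align}
 R_4R_3R_2R_1=R'_1R'_2R'_3R'_4\,.
\end{align}
For $j=1,2,3$, the left side maps $e_j$ to $e_{j+4}$, and the right side maps $e_{j+4}$ to $(-1)^4e_j$. This braid therefore preserves the subspace and swaps the two qudits.

Appendix~\ref{app:gen} shows that single-qudit matrices, swaps and Eq.~(\ref{eq:CZ}) generate all matrices in $\Sp(2N,\ZZ)$ that are local modulo two. Reduction from $\Sp(2N,\ZZ)$ to $\Sp(2N,\ZZ_q)$ is onto for every $q$ \cite{NS}. For even $d$ we take $q=d$, and obtain every matrix that is local modulo two. For odd $d$ we take $q=2d$. Every matrix over $\ZZ_d$ then has a lift that is the identity modulo two, so we obtain all of them. Together with Sec.~\ref{sec:log}, this proves the following.

\begin{theorem}\label{thm:gates}
Let $d\ge2$ and $N\ge1$, and let $U$ be Gaussian with $\gcd(a,d)=1$. Then $\GG$ is a subgroup of the $N$-qudit Clifford group modulo phases. Its Pauli gates are generated by the $X_j^\tau$ and $Z_j^\tau$, with $\tau$ as in Eq.~(\ref{eq:tau}). For odd $d$, its symplectic image is $\Sp(2N,\ZZ_d)$ and its index is $\tau^{2N}$. For even $d$, its symplectic image consists of the matrices that are local modulo two, and its index is
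\begin{align}
 \tau^{2N}\,\frac{2^{N^2}\prod_{j=1}^N(4^j-1)}{6^N\,N!}\,.
\end{align}
\end{theorem}

The gates exhibited above already give this Pauli subgroup and this image, so they generate $\GG$.

\section{Discussion}\label{sec:disc}

If $d$ is square-free or the square of an odd prime, Theorems~\ref{thm:all} and \ref{thm:gates} give the logical gates of every braid representation of the form $U_i=U(\La_i)$. For these $d$, the restriction to Clifford gates follows from the parafermion algebra alone. For every other $d$, Eq.~(\ref{eq:family}) or Eq.~(\ref{eq:steps}) gives a representation in which a single exchange is a non-Clifford logical gate.

For $N\ge2$, the representations of Theorem~\ref{thm:gates} generate the full Clifford group exactly if $d$ is odd and $\gcd(\rho,d)=1$. The qualification ``up to phases'' in Ref.~\onlinecite{HL} thus matters: for odd $d$ and $\rho=0$, no braid performs a nontrivial Pauli gate. For even $d$, the controlled-$X$ gate is not local modulo two, so no Gaussian braid performs it. The fraction of symplectic matrices that can be reached is $1/10$ for two qudits and $1/1120$ for three, independently of the even value of $d$.

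We have not classified the non-Gaussian solutions where they exist. Theorem~\ref{thm:gates} concerns braiding alone, with four parafermions per qudit. Further resources, such as Abelian excitations of the host system, can enlarge the gate group \cite{HL}.

\appendix

\section{Solutions with two eigenvalues}\label{app:two}

Let $d\ge2$ with $4\nmid d$, and let $U$ be a flat solution with at most two eigenvalues. By Eq.~(\ref{eq:flat}), $G_1$ has no constant term. For $d=2$ it is therefore a monomial. For $d=3$ we have $G_1=bx+b'x^{-1}$, and unimodularity forces $bb'=0$. It remains to exclude $d>3$.

Normalize $f$ to equal $q\neq1$ on a set $D$ of size $\delta\le d/2$, and $1$ elsewhere. For $h\neq0$, Eq.~(\ref{eq:flat}) reads $d=\nu|1-q|^2$, where $\nu=|D\setminus(D+h)|$. So $\nu$ is independent of $h$, and $d\le4\nu$. Summing over $h$ gives $\nu(d-1)=\delta(d-\delta)$, or
\begin{align}
 (d-2\delta)^2=d^2-4\nu(d-1)\,.
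\end{align}
The right side is negative if $4\nu\ge d+2$. Since $4\nmid d$, we obtain $d=4\nu-1$ and $\delta=2\nu-1$.

Write $A=1+(q-1)E$ and $B=1+(q-1)E'$ with projections $E$ and $E'$. Eq.~(\ref{eq:YB}) becomes
\begin{align}
 EE'E-\lambda E=E'EE'-\lambda E'\,,
\end{align}
with $\lambda=|1-q|^{-2}=\nu/d$. Call this operator $C$. Then $EC=E'C=C$, so $C^2=(1-\lambda)C$, and $C/(1-\lambda)$ has an integer trace. Using $\operatorname{tr}EE'=\delta^2/d$, this trace is
\begin{align}
 \frac{\delta(\delta-\nu)}{d-\nu}=\frac{(2\nu-1)(\nu-1)}{3\nu-1}\,.
\end{align}
Nine times the numerator is congruent to $2$ modulo $3\nu-1$. Hence $\nu=1$ and $d=3$.

\section{Principal minors of the Fourier matrix}\label{app:minor}

Let $d$ be square-free and let $\Omega\subseteq\ZZ_d$ be invariant under units. We show that the bilinear form with matrix $F$ is nondegenerate on the functions supported in $\Omega$. The same statement for arbitrary subsets had been conjectured \cite{CLMP}, but a recent preprint reports that it fails \cite{singular}.

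By the Chinese remainder theorem, the form is a tensor product of Fourier forms on $\CC^{\ZZ_p}$, $p\mid d$. Each $\CC^{\ZZ_p}$ is the orthogonal sum of two subspaces. The first, $V_p$, consists of the functions that vanish at $0$ and have sum zero. The form is nondegenerate on it, as on any orthogonal summand. The second is spanned by the indicator functions of $\{0\}$ and its complement. After a row is rescaled, its Gram matrix is
\begin{align}
 H_p=\begin{pmatrix}1&p-1\\1&-1\end{pmatrix}.
\end{align}

The set $\Omega$ is a union of products of sets $\{0\}$ and $\ZZ_p\setminus\{0\}$. The functions on $\Omega$ therefore split orthogonally according to the set $J$ of primes at which the tensor factor lies in $V_p$. Up to row scalings, each summand carries the tensor product of the forms on $V_p$, $p\in J$, with a principal submatrix of $\bigotimes_{p\notin J}H_p$. It suffices to show that these submatrices are invertible.

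Let $H$ be a tensor product of matrices $H_p$ with $p$ odd. Modulo two, $H$ is triangular with unit diagonal, so its principal minors are odd. For a principal submatrix of $H_2\otimes H$, we adapt the lifting argument of Ref.~\onlinecite{CLMP}. The indices are pairs $(i,y)$ with $i\in\{0,1\}$. Let $I_1$ be the set of $y$ that occur, and $I_2$ the set of those that occur twice. For $y\in I_2$, subtract row $(0,y)$ from row $(1,y)$ and halve the result. Then subtract column $(0,y)$ from column $(1,y)$. Modulo two, the new integer matrix is block triangular. Its diagonal blocks are the principal submatrices of $H$ on $I_1$ and $I_2$, so its determinant is odd.

\section{Generating the symplectic matrices}\label{app:gen}

Let $S\in\Sp(2N,\ZZ)$ be local modulo two. We reduce it to the identity by the usual Euclidean algorithm, multiplying from the left by the generators of Sec.~\ref{sec:ent}. Each step preserves locality modulo two. Conjugating Eq.~(\ref{eq:CZ}) by swaps and single-qudit matrices gives, for all $i\neq j$,
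\begin{align}\label{eq:CX}
 z_i\mapsto z_i+2z_j\,,\qquad x_j\mapsto x_j-2x_i\,.
\end{align}

Swaps and single-qudit matrices bring $Sz_1$ to the form $\sum_ja_jz_j$, with $a_1$ odd and the other $a_j$ even. If $a_j\neq0$ for some $j>1$, then $|a_j|\neq|a_1|$. Eq.~(\ref{eq:CX}) or its inverse then decreases the larger of the two absolute values. We eventually reach $Sz_1=\pm z_1$, because $Sz_1$ is primitive. A single-qudit matrix removes the sign.

Now $Sx_1=x_1+bz_1+\sum_{j>1}w_j$, where $w_j$ is an even vector in the $j$-th plane. Single-qudit matrices turn $w_j$ into an even multiple of $z_j$. Powers of Eq.~(\ref{eq:CZ}) for the qudits $1$ and $j$ remove these terms, and a power of $T_1$ removes $bz_1$. None of these steps changes $z_1$. The resulting matrix fixes the first plane pointwise and preserves its symplectic complement. Induction on $N$ completes the proof.

\begin{thebibliography}{99}
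\bibitem{kitaev} A.~Yu.~Kitaev, Ann. Phys. \textbf{303}, 2 (2003).
\bibitem{clarke} D.~J.~Clarke, J.~Alicea, and K.~Shtengel, Nat. Commun. \textbf{4}, 1348 (2013).
\bibitem{lindner} N.~H.~Lindner, E.~Berg, G.~Refael, and A.~Stern, Phys. Rev. X \textbf{2}, 041002 (2012).
\bibitem{HL} A.~Hutter and D.~Loss, \emph{Quantum Computing with Parafermions}, arXiv:1511.02704.
\bibitem{GJ} D.~M.~Goldschmidt and V.~F.~R.~Jones, Geom. Dedicata \textbf{31}, 165 (1989).
\bibitem{BB} E.~Bannai and E.~Bannai, J. Algebraic Combin. \textbf{3}, 243 (1994).
\bibitem{GKRZ} P.~Gustafson, A.~Kimball, E.~C.~Rowell, and Q.~Zhang, arXiv:1906.08153.
\bibitem{GR} C.~Galindo and E.~C.~Rowell, \emph{Unitary Yang-Baxter Operators: Towards a Classification}, arXiv:2608.16865.
\bibitem{bravyi} S.~Bravyi, Phys. Rev. A \textbf{73}, 042313 (2006).
\bibitem{AGW} A.~Ahlbrecht, L.~S.~Georgiev, and R.~F.~Werner, arXiv:0812.2338.
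\bibitem{wang} J.~Wang, arXiv:2611.17823.
\bibitem{acampo} N.~A'Campo, Comment. Math. Helv. \textbf{54}, 318 (1979).
\bibitem{JMN} F.~Jaeger, M.~Matsumoto, and K.~Nomura, J. Algebraic Combin. \textbf{8}, 39 (1998).
\bibitem{CGM} A.~Chan, C.~Godsil, and A.~Munemasa, Trans. Amer. Math. Soc. \textbf{355}, 2305 (2003).
\bibitem{wielandt} H.~Wielandt, \emph{Finite Permutation Groups} (Academic Press, New York, 1964), Sec.~25.
\bibitem{frenkel} P.~E.~Frenkel, arXiv:math/0312398.
\bibitem{appleby} D.~M.~Appleby, J. Math. Phys. \textbf{46}, 052107 (2005).
\bibitem{hostens} E.~Hostens, J.~Dehaene, and B.~De~Moor, Phys. Rev. A \textbf{71}, 042315 (2005).
\bibitem{NS} M.~Newman and J.~R.~Smart, Acta Arith. \textbf{9}, 83 (1964).
\bibitem{CLMP} A.~Caragea, D.~G.~Lee, R.~Malikiosis, and G.~E.~Pfander, arXiv:2505.24326.
\bibitem{singular} \emph{Fourier matrices of square-free order may have singular principal submatrices}, arXiv:2612.27187.
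\end{thebibliography}

\end{document}
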